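\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\EE{{\mathbb E}}
\def\Qp{\mathcal{Q}_p}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\rU{\mathrm{U}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\rank}{rank}

\title[Quasi-arithmetic multiplicities on an arbitrary matroid]{The monoid of quasi-arithmetic multiplicities\\on an arbitrary matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
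We study the monoid of quasi-arithmetic multiplicities on an arbitrary matroid, one prime at a time. We determine its support hyperplanes, its rank and its prime elements, and we prove that it is Gorenstein if and only if $2\rk(Z)-|Z|$ is the same for all cyclic flats $Z$. This removes the hypothesis of uniformity from results of Bruns, Garc\'ia-S\'anchez and Moci. We then settle their two conjectures on the number of irreducibles. Among the uniform matroids on $n\ge3$ elements, this number increases strictly up to the middle rank. But uniform matroids do not maximize it among all matroids of given rank: there is a counterexample on seven elements, and one in every nontrivial rank for large $n$. The logarithm of the true maximum is $4^n$ up to a polynomial factor, against $\Theta(2^n/\sqrt n)$ for uniform matroids.
\end{abstract}

\maketitle

\section{Introduction}

A list of integer vectors determines a matroid together with a multiplicity function, which records the index of the lattice spanned by each sublist in its saturation. Arithmetic and quasi-arithmetic matroids \cite{DM,BM} axiomatize this situation. The quasi-arithmetic multiplicities on a fixed matroid $M$ form a monoid under multiplication \cite{DeMo}. Taking $p$-adic valuations splits it into isomorphic affine monoids $\Qp(M)$, one for each prime $p$.

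The closest earlier work is by Bruns, Garc\'ia-S\'anchez and Moci \cite{BGM}. They showed that, for the uniform matroid $\rU(k,n)$, the monoid $\Qp(\rU(k,n))$ consists of the monotone functions on a poset. From this they obtained its irreducibles and its primes, and proved that it is Gorenstein exactly when $k\in\{0,n/2,n\}$ \cite[Theorems 29 and 30]{BGM}. (We use the numbering of the arXiv version.) For every other matroid the axioms also impose linear equations, and the theory of monotone functions does not apply.

Let $\iota(M)$ be the number of irreducibles of $\Qp(M)$, and set $\iota(k,n)=\iota(\rU(k,n))$. The paper \cite{BGM} ends by asking for bounds on $\iota(k,n)$ (Problem 32) and by making two conjectures. The first (Conjecture 33) says that $\iota(k,n)\le\iota(\lfloor n/2\rfloor,n)$ for all $k$. The second (Conjecture 34) says that $\iota(M)\le \iota(k,n)$ for every matroid $M$ of rank $k$ on $n$ elements. We know of no later progress on these questions.

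The numbers $\iota(0,n)+1$ are the Dedekind numbers. Their logarithm was estimated by Kleitman and Markowsky \cite{KM}, and again by Kahn \cite{Kahn} with an entropy argument. Much finer asymptotics are due to Korshunov and Sapozhenko; see \cite{JMP} for these and for recent refinements. The first conjecture calls for estimates that are explicit for every $n$. We obtain them by a layer-by-layer argument in the spirit of Kahn's, with the inequalities of Harris and Finner in place of entropy.

\medskip

Section~\ref{sec:structure} treats an arbitrary matroid $M$. We find the support hyperplanes of $\Qp(M)$ (Theorem~\ref{th:facets}) and its rank (Proposition~\ref{prop:rank}). We prove that $\Qp(M)$ is Gorenstein if and only if $2\rk(Z)-|Z|$ is constant on the cyclic flats (Theorem~\ref{th:gor}), and we list its primes (Theorem~\ref{th:primes}).

In Section~\ref{sec:uniform} we determine $\log\iota(k,n)$ up to a factor $1+O(1/n)$ (Theorem~\ref{th:bounds}), and we prove the first conjecture for all $n$, in the stronger form of strict unimodality (Theorem~\ref{th:unimodal}). The only computer calculations we rely on are published ones: the table in \cite{BGM} for $n\le 6$, and the seventh and eighth Dedekind numbers.

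In Section~\ref{sec:paving} we disprove the second conjecture. Removing a single basis from a uniform matroid is already enough (Theorem~\ref{th:counter}). We close by showing that the maximum of $\log_2\log_2\iota(M)$ over all matroids on $n$ elements is $2n-O(\log n)$ (Theorem~\ref{th:max}), whereas for uniform matroids it is $n-\frac12\log_2 n+O(1)$.

\section{Multiplicities on an arbitrary matroid}\label{sec:structure}

\subsection{Notation and first properties}

Let $M$ be a matroid on a set $E$ of $n\ge1$ elements; our reference is \cite{Oxley}. We write $A+e$ and $A-e$ for $A\cup\{e\}$ and $A\setminus\{e\}$. The closure of $A$ is $\cl(A)$, and $\cyc(A)$ is the union of the circuits contained in $A$. The set $A$ is \emph{cyclic} if $A=\cyc(A)$. The symbol $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds, and $0$ otherwise.

As in \cite{BGM}, let $G_M$ be the digraph on $2^E$ with edges $A\to A+e$ for $e\notin\cl(A)$, and $A\to A-t$ for $t\in\cyc(A)$. The function
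$$
\gamma(A)=2\rk(A)-|A|
$$
increases by $1$ along every edge, so $G_M$ is acyclic. Its sinks are the bases, and its sources are the cyclic flats.

A \emph{molecule} is a triple $(R,F,T)$ of disjoint sets such that $\rk(A)=\rk(R)+|A\cap F|$ whenever $R\subseteq A\subseteq R\cup F\cup T$. Let $V(M)$ be the group of functions $f:2^E\to\ZZ$ with
\begin{equation}\label{eq:mol}
f(R)+f(R\cup F\cup T)=f(R\cup F)+f(R\cup T)
\end{equation}
for all molecules. Then $\Qp(M)$ is the monoid of nonnegative $f\in V(M)$ that are weakly increasing along the edges of $G_M$. In particular, an element of $\Qp(M)$ that vanishes on all bases is zero. We say that $g$ \emph{divides} $f$ if $g$ and $f-g$ both lie in $\Qp(M)$.

It suffices to impose \eqref{eq:mol} for $|F|=|T|=1$, that is,
\begin{equation}\label{eq:square}
f(A+e)-f(A)=f(A+t+e)-f(A+t),\qquad t\in\cl(A)\setminus A,\ e\notin\cl(A).
\end{equation}
Indeed, \eqref{eq:mol} is the sum of these equations over $A=R\cup F'\cup T'$, where $F'$ and $T'$ run through the proper initial segments of $F$ and $T$, and $e$, $t$ are the next elements.

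We define three families of linear forms on $V(M)$:
\begin{align*}
\alpha_{F,e}(f)&=f(F+e)-f(F), && F\text{ a flat},\ e\notin F,\\
\beta_{C,t}(f)&=f(C-t)-f(C), && C\text{ a cyclic set},\ t\in C,\\
\varepsilon_Z(f)&=f(Z), && Z\text{ a cyclic flat}.
\end{align*}
Complementation $A\mapsto E\setminus A$ identifies $G_M$, $V(M)$ and $\Qp(M)$ with the corresponding objects for the dual matroid. It exchanges flats with cyclic sets, and the forms $\alpha$ with the forms $\beta$.

\begin{lemma}\label{lem:forms}\leavevmode
\begin{enumerate}[1.]
\item Let $f\in V(M)$. If $e\notin\cl(A)$, then $f(A+e)-f(A)=\alpha_{\cl(A),e}(f)$. If $t\in\cyc(A)$, then $f(A-t)-f(A)=\beta_{\cyc(A),t}(f)$.
\item The group $V(M)$ contains every integer-valued function of $\cl(A)$, every integer-valued function of $\cyc(A)$, and the functions $[e\in A]$. In particular $\gamma\in V(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
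For the first formula, add the elements of $\cl(A)\setminus A$ one at a time and use \eqref{eq:square}. The second is dual. A function of $\cl(A)$ satisfies \eqref{eq:square} because adding $t$ changes neither $\cl(A)$ nor $\cl(A+e)$. Functions of $\cyc(A)$ are dual, and the case of $[e\in A]$ is clear.
\end{proof}

\subsection{Support hyperplanes and rank}

\begin{theorem}\label{th:facets}
For every matroid $M$, the monoid $\Qp(M)$ is cut out from $V(M)$ by the inequalities
$$
\alpha_{F,e}\ge0,\qquad \beta_{C,t}\ge0,\qquad \varepsilon_Z\ge 0,
$$
and it generates $V(M)$ as a group. These forms are primitive and pairwise distinct, and each of them defines a facet.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:forms}, the first two families of inequalities say that $f$ increases along the edges of $G_M$. Such an $f$ is nonnegative if it is so at the sources. All the forms are positive on $\gamma+n+1$, so $\Qp(M)$ generates $V(M)$. They are primitive because each takes the value $1$ on $\gamma$ or on the constant $1$.

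It remains to find, for each inequality, an element of $V(M)$ that violates it and satisfies all the others. For $\alpha_{F,e}$, let $G=\cl(F+e)$ and define a function on flats by
$$
g(X)=2\rk(X)+[X=F]-[X=G].
$$
Then $g(F)=g(G)$, and $g$ increases by at least $1$ along every other cover relation of flats. The function $f(A)=g(\cl(A))+[e\notin A]$ is nonnegative, and
$$
\alpha_{F',e'}(f)=g(\cl(F'+e'))-g(F')-[e'=e],\qquad \beta_{C,t}(f)=[t=e].
$$
So $\alpha_{F,e}$ is the only form that is negative on $f$. The case of $\beta_{C,t}$ is dual. For $\varepsilon_Z$ take
$$
f(A)=[\cl(A)\not\subseteq Z]+[\cyc(A)\not\supseteq Z]-1 .
$$
This function increases along the edges of $G_M$. It is $-1$ at $Z$ and nonnegative at every other cyclic flat.
\end{proof}

For $A\subseteq E$, let $\cB(A)$ be the set of bases $B$ with $|B\cap A|=\rk(A)$. These are the unions $I\cup J$ of a basis $I$ of $M|A$ and a basis $J$ of $M/A$. Let $W(M)$ be the group of integer-valued functions $w$ on the bases such that, on each $\cB(A)$, the value $w(I\cup J)$ is a function of $I$ plus a function of $J$. Relations of this kind underlie the Tutte group of Dress and Wenzel \cite{DW}. The extension $\widehat w$ in the next proof is the additive version of the reduction of Pagaria and Paolini \cite[Section 4]{PP}.

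\begin{proposition}\label{prop:rank}
If $M$ has $\phi$ flats and $\phi^*$ cyclic sets, then
$$
\rank\Qp(M)=\rank W(M)+\phi+\phi^*-2 .
$$
\end{proposition}

\begin{proof}
Let $f\in V(M)$ and $I\cup J\in\cB(A)$. By Lemma~\ref{lem:forms}, $f(I\cup J)-f(I)$ depends only on $\cl(A)$ and $J$. So restriction to the bases maps $V(M)$ to $W(M)$.

This map is onto. Given $w\in W(M)$, set $\widehat w(A)=\min_{B\in\cB(A)}w(B)$. In the situation of \eqref{eq:square}, write the members of $\cB(A+t)$ as $I\cup J$. Then $\cB(A)$ is cut out from $\cB(A+t)$ by the condition $t\notin I$, the set $\cB(A+t+e)$ by $e\in J$, and $\cB(A+e)$ by both. The minima over $I$ and over $J$ can be taken separately, so $\widehat w$ satisfies \eqref{eq:square}.

Now let $f$ be in the kernel. By the first paragraph, $f(I)=g(\cl(I))$ for all independent sets $I$, where $g$ is a unique function on the flats with $g(E)=0$. Dually, $f(S)=h(\cyc(S))$ for all spanning sets $S$, where $h$ is a unique function on the cyclic sets with $h(\emptyset)=0$. The function $f-g\circ\cl-h\circ\cyc$ lies in $V(M)$ and vanishes on independent and on spanning sets. Applying \eqref{eq:mol} to $(I,J,A\setminus I)$, with $I\cup J\in\cB(A)$, we see that it vanishes on every $A$. Conversely, every pair $(g,h)$ gives an element of the kernel, which therefore has rank $\phi+\phi^*-2$.
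\end{proof}

\subsection{The Gorenstein property}

Let $K$ be a field.

\begin{theorem}\label{th:gor}
For every matroid $M$ the following hold:
\begin{enumerate}[1.]
\item $K[\Qp(M)]$ is a normal Cohen-Macaulay domain;
\item it is Gorenstein if and only if $2\rk(Z)-|Z|$ has the same value $c$ for all cyclic flats $Z$;
\item in that case the canonical module is generated by the monomial with exponent $\gamma-c+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The monoid is the set of lattice points of a pointed rational cone, so 1 is Hochster's theorem \cite{Hochster}. The ring of such a monoid is Gorenstein if and only if some element has value $1$ on all primitive support forms, and that element then generates the canonical module \cite[Theorem 6.33]{BG}. By Theorem~\ref{th:facets} and Lemma~\ref{lem:forms}, this element must increase by $1$ along every edge of $G_M$, and so it differs from $\gamma$ by a constant. The remaining condition is that it equals $1$ at every cyclic flat.
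\end{proof}

\begin{example}
For $0<k<n$ the cyclic flats of $\rU(k,n)$ are $\emptyset$ and $E$, and we recover the condition $n=2k$ of \cite{BGM}. More generally, a matroid without loops and coloops gives a Gorenstein ring exactly when $|Z|=2\rk(Z)$ for all cyclic flats. The smallest connected nonuniform example is $\rU(2,3)$ with one element doubled.
\end{example}

\subsection{Prime elements}

A nonzero element is \emph{prime} if it divides one of the summands whenever it divides a sum. Primes are irreducible.

\begin{theorem}\label{th:primes}
The monoid $\Qp(M)$ has a prime element if and only if every element of $M$ is a loop or a coloop. In that case the primes are
\begin{enumerate}[1.]
\item the constant function $1$;
\item the function $[e\in A]$, if $M$ has exactly one coloop $e$;
\item the function $[t\notin A]$, if $M$ has exactly one loop $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
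Each listed function has value $1$ on one support form $\lambda$ and value $0$ on the others. So it divides $f$ if and only if $\lambda(f)>0$, and it is prime.

Conversely, let $\pi$ be prime, and suppose that two support forms are positive on $\pi$. Choose $a,b\in\Qp(M)$ in the relative interiors of the two corresponding facets. Then $\pi$ divides neither $a$ nor $b$. But $a+b$ is an interior point, so $\pi$ divides a multiple of it, a contradiction. Hence exactly one support form is positive on $\pi$.

If it is $\varepsilon_Z$, then $\pi$ is constant, so $\pi=1$, and $Z$ is the only cyclic flat. Thus $\cl(\emptyset)=\cyc(E)$, which says that every element is a loop or a coloop.

If it is $\alpha_{F,e}$, then $\pi(A)=\pi(\cl(A))$ for all $A$, since all the forms $\beta$ vanish on $\pi$. In the Hasse diagram of the lattice of flats, $\pi$ changes along exactly one edge, so this edge lies on no cycle. In rank at least $2$ every edge lies in an interval of length $2$, and hence on a cycle. Therefore $M$ has rank $1$ and $F$ is its set of loops. Since $\alpha_{F,e'}(\pi)$ is the same for all $e'\notin F$, we have $E=F+e$. Finally $\pi(F)=0$ and $\pi$ is irreducible, so $\pi=[e\in A]$. The case of $\beta_{C,t}$ is dual.
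\end{proof}

\section{Irreducibles for uniform matroids}\label{sec:uniform}

Let $P(k,n)$ be the poset on $2^E$ with Hasse diagram $G_{\rU(k,n)}$. The irreducibles of $\Qp(\rU(k,n))$ are the indicator functions of the nonempty connected upper sets of $P(k,n)$ \cite[Propositions 2 and 27]{BGM}. By duality $\iota(k,n)=\iota(n-k,n)$.

From now on logarithms have base $2$, and
$$
c_j=\binom nj,\qquad N=c_{\lfloor n/2\rfloor},\qquad q_j=\frac1{n+1}\binom{n+1}{j},\qquad \delta(x)=\log(1+2^{-x}).
$$
We shall use
$$
c_j=(n+1-j)q_j,\qquad c_{j-1}=jq_j,\qquad q_j\le \frac{2N}{n+1},
$$
as well as $\delta(-x)=x+\delta(x)$ and $\delta(x)\le1.45\cdot2^{-x}$.

\subsection{Truncated Boolean lattices}

Let $X$ be a uniformly random subset of a finite set $\Omega$. Harris' inequality \cite{Harris} says that two increasing functions of $X$ are nonnegatively correlated. Finner's inequality \cite{Finner} concerns nonnegative functions $\varphi_1,\dots,\varphi_m$, where $\varphi_i$ depends only on $X\cap S_i$. If every point lies in at most $D$ of the sets $S_i$, it says that $\EE\prod_i\varphi_i\le\prod_i(\EE\varphi_i^D)^{1/D}$.

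\begin{lemma}\label{lem:HF}
Let $S_1,\dots,S_m$ be $d$-subsets of $\Omega$, with every point in at most $D$ of them, and let $z(X)$ be the number of $S_i$ disjoint from $X$. For every nonnegative increasing function $b$ on $2^\Omega$,
$$
\sum_X b(X)2^{z(X)}\le(1+2^{D-d})^{m/D}\sum_Xb(X).
$$
\end{lemma}

\begin{proof}
As $z$ is decreasing, Harris' inequality gives $\EE(b\,2^z)\le\EE b\cdot\EE2^z$. Now apply Finner's inequality to $\varphi_i=1+[X\cap S_i=\emptyset]$, for which $\EE\varphi_i^D\le1+2^{D-d}$.
\end{proof}

Let $a_j$ be the number of upper sets in the poset of subsets of $E$ of size at most $j$, ordered by inclusion, and set $a_{-1}=1$. Thus $a_n$ is the Dedekind number, and $\iota(0,n)=a_n-1$.

\begin{lemma}\label{lem:a}
For $0\le j\le n$ we have
\begin{gather}
\log(a_j/a_{j-1})\le q_j\,\delta(2j-n-1),\label{eq:ratio}\\
0\le\log a_j-\max_{i\le j}c_i\le\sum_{i\le j}q_i\,\delta(|n+1-2i|)\le\frac{4N}{n+1}.\label{eq:aj}
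\end{gather}
\end{lemma}

\begin{proof}
Since $a_0=2$, \eqref{eq:ratio} holds for $j=0$. For $j\ge1$ let $\Omega$ be the family of $(j-1)$-sets, and let $b(X)$ count those among the $a_{j-1}$ upper sets that meet $\Omega$ in $X$. Adding maximal elements to an upper set gives an upper set, so $b$ is increasing. When we extend an upper set by one level, a $j$-set is forced if it contains a member of $X$, and is optional otherwise. Hence Lemma~\ref{lem:HF} applies with $m=c_j$, $d=j$ and $D=n+1-j$, and gives \eqref{eq:ratio}.

Every family of $i$-sets generates a different upper set, which proves the first inequality in \eqref{eq:aj}. The second follows by summing \eqref{eq:ratio}, because
$$
q_i\,\delta(2i-n-1)=\max(c_i-c_{i-1},0)+q_i\,\delta(|n+1-2i|).
$$
Finally, $\sum_i\delta(|n+1-2i|)$ is at most $2\cdot1.45\cdot\frac23<2$ for even $n$, and at most $1+2\cdot1.45\cdot\frac13<2$ for odd $n$.
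\end{proof}

\subsection{Upper and lower bounds}

\begin{proposition}\label{prop:sandwich}
For $1\le k\le n/2$,
$$
\left(\frac9{16}\right)^k\le\frac{\iota(k,n)}{a_{k-1}a_{n-k-1}}\le2^{q_k\delta(k-1)} .
$$
Moreover $\iota(k,n)\le a_{k-1}a_{n-k}$ and $\iota(1,n)\ge\frac32a_{n-2}$.
\end{proposition}

\begin{proof}
An upper set of $P(k,n)$ is determined by its members of size less than $k$ and by those of size at least $k$. Hence $\iota(k,n)\le a_{k-1}a_{n-k}$.

Removing the bases from $P(k,n)$ leaves a poset with $a_{k-1}a_{n-k-1}$ upper sets. Its maximal elements form the family $\Omega$ of sets of size $k\pm1$. Let $b(X)$ count those upper sets that meet $\Omega$ in $X$; again $b$ is increasing. Each basis has $n$ neighbors in $\Omega$, and each member of $\Omega$ is adjacent to at most $n+1-k$ bases. So Lemma~\ref{lem:HF}, with $m=c_k$, $d=n$ and $D=n+1-k$, gives the upper bound, even for the number of all upper sets of $P(k,n)$.

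For the lower bound we count upper sets that contain all bases. Take $E=\{1,\dots,n\}$. For a basis $S\ne\{1,\dots,k\}$, let $u=\min(E\setminus S)$ and $v=\max S$, so that $u<v$. If $u\le e\le v$, then $S\mathbin{\triangle}\{e\}\in\Omega$ is adjacent both to $S$ and to a basis with smaller sum of elements. That basis is $S+e-v$ if $e\notin S$, and $S-e+u$ if $e\in S$. Let $\mathcal E_S$ be the event that $X$ contains one of these $v-u+1$ sets. If all $\mathcal E_S$ occur, then the upper set is connected.

The event $\mathcal E_S$ is increasing and has probability $1-x_S$, where $x_S=2^{-(v-u+1)}\le1/4$. Hence $1-x_S\ge(3/4)^{4x_S}$. There are $\binom{v-u-1}{k-u}$ bases with given $u$ and $v$, and therefore
$$
\sum_S4x_S\le\sum_{u=1}^k\sum_{l\ge0}\binom l{k-u}2^{-l}=2k .
$$
By Harris' inequality, the sum of $b(X)$ over the $X$ for which all $\mathcal E_S$ occur is at least $(3/4)^{2k}\sum_Xb(X)$.

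Finally let $k=1$. The $a_{n-2}$ upper sets that contain $\emptyset$ are all connected. Another $a_{n-2}$ upper sets contain all bases but not $\emptyset$. Such a set is connected if its $2$-element members form a connected graph on $E$. This is an increasing event of probability at least $1/2$, since a graph or its complement is connected. Harris' inequality gives the last claim.
\end{proof}

\begin{theorem}\label{th:bounds}
Let $0\le k\le n/2$ and $\omega=\binom n{k-1}+\max_{j>k}\binom nj$. Then
$$
\omega-k\le\log\iota(k,n)\le\omega+\frac{10}{n+1}\binom n{\lfloor n/2\rfloor}.
$$
\end{theorem}

\begin{proof}
For $k\ge1$ combine Proposition~\ref{prop:sandwich} with \eqref{eq:aj}, using $9/16>1/2$ and $q_k\delta(k-1)\le2N/(n+1)$. For $k=0$ use \eqref{eq:aj} and $2^N\le\iota(0,n)<a_n$.
\end{proof}

\subsection{Dependence on the rank}

We need the seventh and eighth Dedekind numbers (see \cite{Wiedemann}, and \cite[Remark 31]{BGM}):
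\begin{equation}\label{eq:ded}
2414682040998\qquad\text{and}\qquad 56130437228687557907788<2^{76}.
\end{equation}

\begin{theorem}\label{th:unimodal}
For every $n\ge3$,
$$
\iota(0,n)<\iota(1,n)<\dots<\iota(\lfloor n/2\rfloor,n).
$$
In particular, Conjecture 33 of \cite{BGM} holds for all $n$.
\end{theorem}

\begin{proof}
For $n\le6$ we refer to \cite[Table 1]{BGM}, whose rows for $n=2,\dots,6$ are
\begin{gather*}
(5,\,5),\quad(19,\,20),\quad(167,\,228,\,290),\quad(7580,\,13727,\,47507),\\
(7828353,\,15568259,\,242938059,\,1604376245).
\end{gather*}
Let $n\ge7$. By \eqref{eq:ratio},
$$
\log(a_n/a_{n-2})\le\tfrac n2\,\delta(n-3)+\delta(n-1)\le1.45\,(2n+1)2^{1-n}<0.35<\log\tfrac32 .
$$
Hence $\iota(0,n)<a_n<\frac32a_{n-2}\le\iota(1,n)$.

Now let $k\ge1$ and $s=n-2k\ge2$. Since $\log(16/9)<0.84$, Proposition~\ref{prop:sandwich} gives
$$
\log\frac{\iota(k+1,n)}{\iota(k,n)}\ge\log\frac{a_k}{a_{k-1}}-\log\frac{a_{n-k-1}}{a_{n-k-2}}-q_k\delta(k-1)-0.84(k+1).
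$$
We have $c_k-c_{k-1}=(s+1)q_k$, and $q_i\le q_k$ for $i<k$. So \eqref{eq:aj} yields
$$
\log\frac{a_k}{a_{k-1}}\ge q_k\bigl(s+1-\delta(5)-\delta(7)-\cdots\bigr)\ge q_k(s+0.93).
$$
By \eqref{eq:ratio}, $\log(a_{n-k-1}/a_{n-k-2})\le q_{k+2}\,\delta(s-3)$. It is therefore enough to show that
$$
\Delta=s+0.93-\rho\,\delta(s-3)-\delta(k-1)-0.84\,\tau
$$
is positive, where
$$
\rho=\frac{q_{k+2}}{q_k}=\frac{(k+s)(k+s+1)}{(k+1)(k+2)},\qquad\tau=\frac{k+1}{q_k}=\frac{k(k+1)}{c_{k-1}} .
$$
For fixed $s$, $\rho$ decreases with $k$. Also $\tau=2$ for $k=1$, and $\tau=6/n\le6/7$ for $k=2$. For $k\ge3$ we have $\tau<1/2$, because $c_{k-1}\ge c_2\ge(k+1)(2k+1)$. We distinguish four cases.
\begin{enumerate}[1.]
\item If $k=1$, then $s\ge5$ and $\rho\,\delta(s-3)\le1.45\cdot2^{3-s}(s+1)(s+2)/6\le2.54$. So $\Delta\ge5.93-2.54-1-1.68>0$.
\item If $k\ge2$ and $s\ge3$, then $\rho\,\delta(s-3)\le\delta(s-3)(s+2)(s+3)/12$. This equals $2.5$ for $s=3$. For $s\ge4$ it is less than $2.5$, by $\delta(1)<0.59$ and $\delta(x)\le1.45\cdot2^{-x}$. So $\Delta\ge3.93-2.5-0.59-0.72>0$.
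\item If $k\ge4$ and $s=2$, then $\rho\,\delta(-1)\le1.4\log3<2.22$ and $\delta(k-1)<0.17$. So $\Delta\ge2.93-2.22-0.17-0.42>0$.
\item The only case left is $k=3$, $n=8$, and here we argue directly. By \eqref{eq:aj}, $a_2<2^{29}$ and $a_3\ge2^{56}$. By \eqref{eq:ded}, $a_5\le a_8<2^{76}$. Proposition~\ref{prop:sandwich} now gives $\iota(3,8)<2^{105}<2^{108}\le\iota(4,8)$.\qedhere
\end{enumerate}
\end{proof}

\section{Irreducibles for sparse paving matroids}\label{sec:paving}

Let $1\le k\le n-1$, and let $\cH$ be a family of $k$-subsets of $E$, any two of which share at most $k-2$ elements. The $k$-sets outside $\cH$ are the bases of a \emph{sparse paving} matroid $M$. Its rank function is that of $\rU(k,n)$, except that the members of $\cH$ have rank $k-1$. Thus $G_M$ arises from $G_{\rU(k,n)}$ by reversing all edges at the members of $\cH$, which become sources. In \eqref{eq:square} the set $A+t$ is dependent and not spanning, so it belongs to $\cH$. The equations of $V(M)$ are therefore
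\begin{equation}\label{eq:H}
f(H-t+e)=f(H-t)+f(H+e)-f(H),\qquad H\in\cH,\ t\in H,\ e\notin H.
\end{equation}

Given $f\in\Qp(M)$, we say that two sets are \emph{tied} if they are joined in $G_M$, ignoring directions, by a path on which $f$ is constant. If $g$ divides $f$, then $g$ takes equal values on tied sets and vanishes wherever $f$ does. Together with \eqref{eq:H}, this can force irreducibles to take values greater than $1$. They then have more freedom on the middle layer of $2^E$ than indicator functions do.

\subsection{Removing one basis}

Let $M(k,n)$ be the matroid obtained when $\cH$ consists of a single set $H$. Its dual is $M(n-k,n)$.

\begin{theorem}\label{th:counter}
Conjecture 34 of \cite{BGM} is false. More precisely:
\begin{enumerate}[1.]
\item $\iota(M(2,7))>9\cdot10^{14}$, while $\iota(2,7)<3.2\cdot10^{14}$;
\item for all sufficiently large $n$ and all $1\le k\le n-1$,
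$$
\iota(M(k,n))\ge2^{N/50}\,\iota(k,n).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By duality we may assume $k\le n/2$. Let $n\ge7$.

\emph{Rank $k\ge2$.} Write $H=C+t+t'$ with $|C|=k-2$, choose distinct $e,e'\notin H$, and let $B_0=C+e+e'$. Set $\varphi(H)=0$. For $A\ne H$, set $\varphi(A)=1$ if $A$ contains or is contained in one of $H$ and $B_0$, and $\varphi(A)=2$ otherwise. Let $j=\max(k+2,\lfloor n/2\rfloor)$, and let $\cF$ be the set of integer-valued functions $f$ with
$$
\begin{cases}
f(A)=1&\text{if }|A|\le k-2,\\
1\le f(A)\le\varphi(A)&\text{if }|A|=k-1,\\
f(A)=\varphi(A)&\text{if }k\le|A|<j\text{ or }A=H\cup B_0,\\
0\le f(A)\le\varphi(A)&\text{for all other $A$ with }|A|=j,\\
f(A)=0&\text{if }|A|>j.
\end{cases}
$$
Every $f\in\cF$ increases along the edges of $G_M$, and each equation \eqref{eq:H} reads $2=1+1-0$. So $\cF\subseteq\Qp(M(k,n))$. We claim that every $f\in\cF$ is irreducible.

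First, all bases other than $B_0$ are tied to each other through $(k+1)$-sets of value $2$. This is clear for the bases that avoid $t$ and $e$. Let $S\ne B_0$ be a basis that meets $\{t,e\}$. There is an element $z\notin S\cup\{t,e\}$ such that $S+z$ contains neither $H$ nor $B_0$, since at most three of the $n-k\ge4$ elements outside $S$ are excluded. Removing $t$ or $e$ from $S+z$, we find a basis other than $B_0$ that is tied to $S$ and has fewer elements in $\{t,e\}$. Repeating this step proves the assertion.

Now let $g$ divide $f$, and put $x=g(B_0)\in\{0,1\}$. The function $f$ equals $1$ along the path
$$
H-t,\quad C,\quad C+e,\quad B_0,\quad B_0+t,\quad H\cup B_0,\quad H+e .
$$
Hence $g(H-t)=g(H+e)=x$. Since $g(H)=0$, \eqref{eq:H} gives $g(H-t+e)=2x$. So $g=xf$ on all bases. Thus $g$ or $f-g$ vanishes on all bases and is zero, which proves the claim.

If $y$ is the number of $j$-sets containing neither $H$ nor $B_0$, then
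$$
|\cF|\ge2^{c_{k-1}-2k}\cdot2^{c_j-1}(3/2)^y .
$$
For $(k,n)=(2,7)$ we have $j=4$ and $y=35-10-10+1=16$, so $|\cF|\ge2^{21}3^{16}$. The ten choices of $B_0$ give disjoint families, as $B_0$ is the only basis of value $1$. Therefore $\iota(M(2,7))\ge10\cdot2^{21}3^{16}>9\cdot10^{14}$. On the other hand, $\iota(2,7)\le a_1a_5\le129\,a_7<3.2\cdot10^{14}$ by Proposition~\ref{prop:sandwich} and \eqref{eq:ded}. This proves 1.

As $n\to\infty$ we have, uniformly in $k$, $c_j=(1-o(1))N$ and $y\ge c_j(1-2(j/n)^2)=(\frac12-o(1))N$. Since $\frac12\log\frac32>0.29$, we get $\log|\cF|\ge c_{k-1}+1.29N$ for large $n$. Theorem~\ref{th:bounds} gives $\log\iota(k,n)\le c_{k-1}+(1+o(1))N$, and 2 follows for $k\ge2$.

\emph{Rank $1$.} Let $n$ be large. Now $H=\{t\}$, where $t$ is a loop. Choose distinct $e_1,e_2\in E-t$ and disjoint sets $Y_1,Y_2\subseteq E\setminus\{t,e_1\}$ of size $\lfloor n/4\rfloor$, with $e_2\in Y_1$. For nonempty $Y\subseteq E-t$, let $\mu(Y)$ be $1$ if $e_1\in Y$, be $2$ if $e_1\notin Y$ and $e_2\in Y$, and be $3$ otherwise. Define $\varphi(H)=0$, $\varphi(\emptyset)=1$ and
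$$
\varphi(Y)=\min\bigl(\{\mu(Y)\}\cup\{i\mid Y_i\subseteq Y\}\bigr),\qquad\varphi(Y+t)=\mu(Y)-1 .
$$
Both expressions decrease as $Y$ grows. Moreover $\varphi(Y+t)\le\varphi(Y)$, because $e_2\in Y_1$. The equations \eqref{eq:H} hold, so $\varphi\in\Qp(M(1,n))$. Let $j=\lfloor n/2\rfloor$, and let $\cF$ consist of the integer-valued functions that equal $\varphi$ on sets of size less than $j$, lie between $0$ and $\varphi$ on $j$-sets, and vanish on larger sets. These too belong to $\Qp(M(1,n))$.

Let $g$ divide $f\in\cF$, put $x=g(\emptyset)\in\{0,1\}$, and pick $e\in Y_2$. In each of the lists
\begin{gather*}
\emptyset,\quad\{e_1\},\quad Y_1+e_1,\quad Y_1,\quad Y_1+t,\quad\{e_2,t\};\\
\{e_2\},\quad Y_2+e_2,\quad Y_2,\quad Y_2+t,\quad\{e,t\}
\end{gather*}
$f$ is constant, and consecutive sets are joined by a directed path. So each list consists of tied sets. With \eqref{eq:H} we obtain in turn $g(\{e_1\})=x$, $g(\{e_2\})=2x$ and $g(\{e\})=3x$. The remaining bases are tied to $\{e\}$ through $2$-sets. Again $g=xf$ on all bases, so $f$ is irreducible.

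Only $o(N)$ of the $j$-sets contain $Y_1$ or $Y_2$. Sorting the others by the value of $\mu$ and by the presence of $t$, we find
$$
\frac{\log|\cF|}{N}\ \longrightarrow\ \frac14\log(1\cdot2)+\frac18\log(2\cdot3)+\frac18\log(3\cdot4)>1.021 .
$$
Since $\log\iota(1,n)=(1+o(1))N$ by Theorem~\ref{th:bounds}, the proof is complete.
\end{proof}

\subsection{The largest number of irreducibles}

Above, one member of $\cH$ was used to double a value. We now chain exponentially many doublings. The next lemma keeps them from interfering with each other. Its first step is the standard random construction of a separating code.

\begin{lemma}\label{lem:chain}
Let $n$ be large, $k=\lfloor n/2\rfloor$ and $\ell=\lceil60\log n\rceil$. Fix distinct $u,u',v,v'\in E$. There are $(k-1)$-sets $T_0,\dots,T_s\subseteq E\setminus\{u,v,v'\}$, all containing $u'$, with $s\ge2^n/n^{122}$, such that
\begin{enumerate}[(a)]
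\item $|T_i\setminus T_m|\ge3$ for $i\ne m$;
\item $|T_m\setminus(T_{i-1}\cup T_i)|\ge3$ and $|(T_{i-1}\cap T_i)\setminus T_m|\ge3$ for $m\notin\{i-1,i\}$;
\item $|T_i\setminus T_{i-1}|\le\ell+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n^8$ words of $\{0,1\}^\ell$ independently at random. For an ordered triple of them, call a coordinate \emph{good} if the first two words agree there and the third differs. The probability that some triple has fewer than three good coordinates is at most $n^{24}\ell^2(3/4)^{\ell-2}<1$. So we can fix words for which every triple has at least three good coordinates.

Identify $E\setminus\{u,u',v,v'\}$ with the disjoint union of $\{1,\dots,\ell\}\times\{0,1\}$ and a set $E_1$ of size $n-4-2\ell$. List the subsets of $E_1$ of size $\lfloor|E_1|/2\rfloor=k-2-\ell$ as $S_0,\dots,S_s$, in such a way that $|S_i\setminus S_{i-1}|=1$; the revolving door order \cite{NW} does this. Then $s+1\ge2^{|E_1|}/n$, which gives the bound on $s$.

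For each $i$, fewer than $n^8$ indices $m\neq i$ satisfy $|S_i\setminus S_m|\le4$. So we can greedily assign one of our words $x_i$ to each $i$, with $x_i\ne x_m$ for all such pairs. Let
$$
T_i=\{u'\}\cup S_i\cup\{(r,x_i(r))\mid1\le r\le\ell\}.
$$
Then (c) is clear. So is (a), since distinct words differ in at least three coordinates. If $|S_m\setminus S_i|\ge4$, then (b) already holds inside $E_1$. Otherwise $x_{i-1}$, $x_i$ and $x_m$ are distinct, and each good coordinate contributes an element to both sets in (b).
\end{proof}

\begin{theorem}\label{th:max}
Let $\iota_n$ be the maximum of $\iota(M)$ over all matroids on $n$ elements. For all sufficiently large $n$,
$$
\frac{4^n}{n^{123}}\le\log\iota_n\le2\cdot4^n .
$$
The lower bound holds for a sparse paving matroid of rank $\lfloor n/2\rfloor$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} The cone of $\Qp(M)$ lies in a space of dimension $2^n$. It is defined by equations and inequalities whose coefficient vectors are integral and have Euclidean length at most $2$. By Cramer's rule and Hadamard's inequality, each extremal ray contains a nonzero integer vector with entries at most $2^{2^n}$. By Carath\'eodory's theorem, any $f\in\Qp(M)$ is a nonnegative combination of at most $2^n$ of these vectors. If $f$ is irreducible, no coefficient exceeds $1$. Hence the values of an irreducible are at most $2^{n+2^n}$, and $\log\iota(M)\le2^n(n+1+2^n)\le2\cdot4^n$.

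\emph{The construction.} With the notation of Lemma~\ref{lem:chain}, let $H_i=T_i+u$ for $1\le i\le s$, and $B_i=T_i+v$ for $0\le i\le s$. By (a), the $H_i$ form the family $\cH$ of a sparse paving matroid $M$. Define the \emph{depth} of a basis by
$$
d(B_0)=1,\qquad d(H_i-t+e)=2^{i-1}\bigl([t=u]+[e=v]\bigr)\quad(t\in H_i,\ e\notin H_i),
$$
and $d(B)=0$ for all other bases. This is unambiguous by (a), and $d(B_i)=2^i$. Set $\varphi(H_i)=2^s-2^i$, and for $A\notin\cH$ set
$$
\varphi(A)=2^s-\max\{d(B)\mid B\text{ a basis},\ B\subseteq A\text{ or }B\supseteq A\}.
$$
Then
$$
\varphi(H_i-t)=2^s-2^{i-1}(1+[t=u]),\qquad\varphi(H_i+e)=2^s-2^{i-1}(1+[e=v]).
$$
It follows that $\varphi$ satisfies \eqref{eq:H} and increases along the edges at the $H_i$. It increases along the other edges by its definition. So $\varphi\in\Qp(M)$.

Every $H_i$, and every basis of positive depth, meets $\{u',v\}$ and does not contain $\{u,v'\}$. Hence $\varphi=2^s$ on the sets of size at least $k$ that avoid $u'$ and $v$, and on the sets of size at most $k$ that contain $u$ and $v'$.

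Let $j=k+\ell+2$, and call a $j$-set \emph{free} if it avoids $u'$ and $v$. Let $f$ equal $\varphi$ on sets of size less than $j$, take arbitrary values in $\{0,\dots,2^s\}$ on the free sets, and vanish elsewhere. Then $f\in\Qp(M)$.

\emph{The divisors of $f$.} Let $g$ divide $f$. The $k$-sets that avoid $u'$ and $v$ are tied through $(k+1)$-sets. The $k$-sets that contain $u$ and $v'$ are tied through $(k-1)$-sets. Both families contain $H_1-u'+v'$, so $g$ has a single value $y$ on them. We claim that $y\in\{0,2^s\}$.

Fix $i\ge1$, and choose $e\in T_{i-1}\setminus T_i$ and $t\in T_i\setminus T_{i-1}$. By \eqref{eq:H}, the value of $g$ on a basis obtained from $H_i$ by one exchange is a function of the removed element plus a function of the added element. Since $g$ equals $y$ on $H_i-u'+e$, on $H_i-t+v'$ and on $H_i-u'+v'$, it follows that $g(H_i-t+e)=y$. For the same reason,
\begin{equation}\label{eq:double}
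g(B_i)+y=g(H_i-u+e)+g(H_i-t+v).
\end{equation}
Consider the sets
$$
I=(T_{i-1}\cap T_i)+e,\qquad X=(T_{i-1}\cup T_i)-t+u+v .
$$
We have $|I|<k<|X|<j$ by (a) and (c). The set $I$ is contained in $B_{i-1}$ and in $H_i-u+e$. The set $X$ contains $B_{i-1}$ and $H_i-t+v$. These three bases have depth $2^{i-1}$.

A basis of greater depth is either $B_i$, or is obtained by one exchange from some $H_m$ with $m>i$. Now $I\not\subseteq B_i$ because of $e$, and $B_i\not\subseteq X$ because of $t$. By (b), both $I\setminus H_m$ and $H_m\setminus X$ have at least three elements. So no basis of greater depth contains $I$ or is contained in $X$. Therefore $f(I)=f(X)=2^s-2^{i-1}$, and the three bases are tied through $I$ and $X$. Now \eqref{eq:double} becomes
$$
y-g(B_i)=2\bigl(y-g(B_{i-1})\bigr).
$$
As $f(B_s)=0$, we have $g(B_s)=0$, and so $y=2^s(y-g(B_0))$. Since $0\le y\le2^s$, the claim follows.

\emph{Counting.} Write $f$ as a sum of irreducibles. By the claim, exactly one summand has $y=2^s$, and the others have $y=0$. Those others vanish on the free sets, because each free set has a directed path to a $k$-set avoiding $u'$ and $v$. Thus some irreducible agrees with $f$ on all free sets. The values of $f$ there were arbitrary, so
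$$
\log\iota(M)\ge s\binom{n-2}{j}.
$$
Finally $j=n/2+O(\log n)$, whence $\binom{n-2}j\ge2^n/n$ for large $n$.
\end{proof}

\begin{remark}
The irreducibles just constructed take the value $2^s$, which is doubly exponential in $n$. For uniform matroids all irreducibles take values in $\{0,1\}$.
\end{remark}

Two questions remain open. The first concerns the smallest counterexample: Conjecture 34 was verified in \cite{BGM} for $n\le4$, and it fails for $n=7$.

\begin{problem}
Decide whether Conjecture 34 of \cite{BGM} holds for $n=5$ and $n=6$.
\end{problem}

The second concerns the Cohen-Macaulay type, for which Theorem~\ref{th:gor} only tells us when it equals $1$.

\begin{problem}
Determine the Cohen-Macaulay type of $K[\Qp(M)]$ for nonuniform matroids.
\end{problem}

\end{document}
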